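\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{xrem}{Remark}
\newtheorem*{xque}{Question}
\newtheorem*{xexa}{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Bounded functions and complete leaves]{Bounded holomorphic functions and complete leaves in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can the level sets of a bounded holomorphic function on the unit ball be complete? Answering a question of Alarc\'on, we show that none of them can, and that the same holds for bounded holomorphic maps in every codimension. Labyrinths show that our estimates for functions are optimal.
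\end{abstract}

\maketitle

\section{Introduction and statement of results}

We study the length of paths in the leaves of holomorphic foliations. All paths will be piecewise smooth. A path $\gamma:[0,\infty)\to Z$ is {\it divergent} if it eventually leaves each compact subset of $Z$. An immersed submanifold $Z$ of $\CC^n$, or an analytic subset $Z$ of a domain in $\CC^n$, is {\it complete} if every divergent path in $Z$ has infinite Euclidean length.

Yang \cite{Y} asked in 1977 whether a complete complex submanifold of $\CC^n$ can be bounded, and Jones \cite{J1} found the first examples. Hypersurfaces in all dimensions came much later. Globevnik constructed a holomorphic function with all level sets complete, first on the open unit ball $\B_n$ of $\CC^n$, $n\ge2$, and then on any pseudoconvex domain \cite{G1,G2}. Alarc\'on \cite{A1} obtained holomorphic submersions $\B_n\to\CC^q$, $1\le q<n$, with complete fibers, and Alarc\'on and Forstneri\v c \cite{AF} a foliation of $\B_n$ by complete discs (see also \cite{AGL,CK}).

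The mechanism is seen most plainly in the smooth version given by Inaba and Masuda \cite[\S2]{IM}. They place a {\it labyrinth} of walls in concentric spheres and make a function tend to infinity on the walls. A leaf on which the function is bounded misses all but finitely many walls, and so it is complete. In the smooth category one can afterwards make the function bounded by composing it with $\arctan$. Nothing of the kind is available for holomorphic functions, and Alarc\'on \cite[Problem 3]{A2} posed the following problem: {\it is there a bounded holomorphic function on $\B_n$, $n\ge 2$, with all level sets complete?}

We solve this problem, and we find out how much length a labyrinth can force for a given size of the function. Throughout, $\Omega\subset\CC^n$, $n\ge2$, is a bounded strongly pseudoconvex domain with smooth boundary, for instance $\B_n$, and $\delta(z)=\dist(z,\partial\Omega)$. Our first result is the following.

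\begin{Thm}\label{bounded}
{\rm(1)} Let $f$ be a nonconstant bounded holomorphic function on $\Omega$. There is a constant $C$ such that each $z\in\Omega$ is the initial point of a divergent path in $f^{-1}(f(z))$ of length at most
$$C\sqrt{\delta(z)\log(2+1/\delta(z))}.$$
In particular, no connected component of a level set of $f$ is complete.

{\rm(2)} This estimate is optimal. There are a nonconstant bounded holomorphic function $f$ on $\B_n$, zeros $x_j$ of $f$ with $\delta(x_j)\to0$, and $c>0$ such that every divergent path in $f^{-1}(0)$ starting at $x_j$ has length at least $c\sqrt{\delta(x_j)\log(1/\delta(x_j))}$.
\end{Thm}

\begin{xrem}
The answer to the problem is therefore negative on every bounded domain $\Omega'$ with smooth boundary. Indeed, near its boundary point farthest from the origin, $\Omega'$ coincides with a smooth strongly convex domain $\Omega\subset\Omega'$. The paths in (1) that start close to this point end on $\partial\Omega'$.
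\end{xrem}

\begin{xrem}
The problem was prompted by a positive result in one variable. Jones \cite{J2} constructed a bounded holomorphic function $h$ on the disc such that all level sets of $|h|$ have infinite length.
\end{xrem}

We turn next to higher codimensions, and to leaves which need not be closed. By a {\it gauge} we mean a nonincreasing function $\varphi:(0,\infty)\to[1,\infty)$. Put
$$I(\varphi)=\int_0^1\sqrt{\frac{\varphi(t)}{t}}\,dt.$$
We call a holomorphic function $f$ on $\Omega$ {\it tame} if $\log|f|\le\varphi(\delta)$ for some gauge with $I(\varphi)<\infty$. Bounded functions are tame, and so are all functions with $|f|\le\exp(C\delta^{-\alpha})$, $\alpha<1$.

\begin{Thm}\label{codim}
{\rm(1)} Let $Z$ be the set of common zeros of any family of tame functions on $\Omega$. Then no irreducible component of $Z$ of positive dimension is complete. This applies to every fiber of every bounded holomorphic map $\Omega\to\CC^q$.

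{\rm(2)} Let $\F$ be a nonsingular holomorphic foliation of codimension $q$ on $\Omega$, $1\le q<n$, whose tangent bundle is the kernel of a holomorphic $q$-form with tame coefficients. Then no leaf of $\F$ is complete.
\end{Thm}

\begin{xexa}
Some assumption on the domain is needed here. Jones \cite{J1} found bounded holomorphic functions $h_1,h_2$ on the unit disc $\D$ with $\int_\gamma(|h_1'|+|h_2'|)|d\zeta|=\infty$ for every divergent path $\gamma$. We may assume $|h_i|<1/2$. Then the equations $z_2=h_1(z_1)$, $z_3=h_2(z_1)$ define a complete curve in the polydisc $\D^3$.
\end{xexa}

For a single function we can locate exactly the growth at which complete level sets appear. It is doubly exponential.

\begin{Thm}\label{growth}
For a gauge $\varphi$ and $1\le k<n$, the following are equivalent.
\begin{itemize}
\item[(1)] $I(\varphi)=\infty$.
\item[(2)] Some nonconstant holomorphic function $f$ on $\Omega$ with $\log|f|\le e^{\varphi(\delta)}$ near $\partial\Omega$ has a level set with a complete connected component.
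\item[(3)] Some such function has all its level sets complete.
\item[(4)] Some nonempty complete closed $k$-dimensional complex submanifold $Z$ of $\Omega$ satisfies $\Vol(Z\cap\{\delta\ge t\})\le t^{-3}e^{\varphi(t)}$ for all small $t$.
\end{itemize}
\end{Thm}

\begin{xexa}
If $\varphi(t)=t^{-1}(\log(1/t))^{-\alpha}$ for small $t$, these conditions hold exactly when $\alpha\le2$.
\end{xexa}

The proofs have two sides.

(1) We build a labyrinth with $m$ layers in a shell of thickness $\tau$. It forces a length of order $\sqrt{m\tau}$, and each layer multiplies the logarithm of the size of the function only by a constant (\S2).

(2) We show that no construction can do better. For hypersurfaces, a volume bound produces short paths (\S3). In higher codimension the growth of the equations need not control the volume of their zero set (cf.\ \cite{CS}), and we use a tangent vector field instead (\S4).

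\begin{xrem}
The closest earlier obstructions that we know are due to Karp and Grigor'yan (see \cite{K,Gr}). They force the {\it intrinsic} balls of a complete bounded minimal submanifold to grow fast. They do not settle the problem, since a bound on $f$ controls the volume of a level set only in terms of $\delta$.
\end{xrem}

\section{Constructing labyrinths with bounds}

This section is a quantitative holomorphic version of \cite[\S2]{IM}. The use of finitely many separated families of small walls comes from \cite{AGL}. Sums of peak functions over separated sets go back to Hakim--Sibony and L\o w \cite{HS,L}. The letters $C,c$ denote positive constants which may change from line to line.

\begin{Lem}\label{u}
There are a smooth function $u$ on $\overline\Omega$, with $u>0$ in $\Omega$ and $u=0$, $du\ne0$ on $\partial\Omega$, a constant $K\ge1$, and functions $P_a$ $(a\in\Omega)$ holomorphic near $\overline\Omega$, such that $Q_a=\re P_a-u$ satisfies
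\begin{equation}\label{Q}
|z-a|^2\le Q_a(z)\le K|z-a|^2\qquad(z,a\in\Omega).
\end{equation}
Moreover, $-u-|z|^2$ is plurisubharmonic.
\end{Lem}

\begin{proof}
On $\B_n$ take $u=1-|z|^2$ and $P_a=1+|a|^2-2\langle z,a\rangle$. In general we use Forn\ae ss's theorem \cite{F}: there are a holomorphic embedding $\psi$ of a neighborhood of $\overline\Omega$ in some $\CC^N$ and a smooth bounded strongly convex domain $U\subset\CC^N$ such that $\psi(\Omega)\subset U$, $\psi(\partial\Omega)\subset\partial U$, and $\psi$ is transverse to $\partial U$. Let $\rho$ be a defining function of $U$ with positive definite real Hessian on $\overline U$. Put
$$u=-C\rho\circ\psi,\qquad P_a(z)=u(a)-2C\,\partial\rho_{\psi(a)}(\psi(z)-\psi(a)).$$
Since $\psi$ is bi-Lipschitz on $\overline\Omega$, Taylor's formula gives \eqref{Q} for large $C$. The last assertion holds because $Q_a(z)-|z-a|^2$ has a minimum at $z=a$.
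\end{proof}

We fix $u$, and a constant $G\ge1$ with $|\nabla u|\le G$ and $\delta/G\le u\le G\delta$. We also put $\lambda=2+4\sqrt K$ and fix an integer $\kappa>(2\lambda+1)^{2n}$.

Let a nonempty set $E\subset\Omega$, numbers $0<\tau\le t\le1$, and an integer $m\ge1$ be given. Put
$$h=\frac{\tau}{2\kappa m},\qquad s=\sqrt{\frac h{16K}},\qquad \ell_i=t-ih\quad(0\le i\le\kappa m).$$
Choose a maximal set $\Lambda\subset E$ with mutual distances at least $s$. At most $(2\lambda+1)^{2n}$ of its points lie within $\lambda s$ of a given one. Hence $\Lambda$ splits into sets $\Lambda_1,\dots,\Lambda_\kappa$, in each of which the mutual distances exceed $\lambda s$. Extend the notation by $\Lambda_{i+\kappa}=\Lambda_i$, and define the walls and the labyrinth by
$$\Gamma^i=\{z\in\Omega\mid u(z)=\ell_i,\ \dist(z,\Lambda_i)\le2s\},\qquad\Gamma=\bigcup_{i=1}^{\kappa m}\Gamma^i.$$

\begin{Lem}\label{length}
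A path in $E-\Gamma$ from $\{u\ge t\}$ to $\{u\le t-\tau/2\}$ has length at least $ms$.
\end{Lem}

\begin{proof}
For $0\le\nu<m$, consider the part of the path between its first visits to the levels $\ell_{\nu\kappa}$ and $\ell_{(\nu+1)\kappa}$ of $u$. It starts within $s$ of some $a\in\Lambda$, and $a\in\Lambda_i$ for some $i$ with $\nu\kappa<i\le(\nu+1)\kappa$. When it meets the level $\ell_i$, its distance from $a$ exceeds $2s$. So each of these $m$ parts has length at least $s$.
\end{proof}

Given $A\ge1$, put $T=m\cdot\#\Lambda$ and $B=A+\log(2T)$. We define a sum of $T$ terms by
$$g=\sum_{i=1}^{\kappa m}\sum_{a\in\Lambda_i}e_{i,a},\qquad
e_{i,a}=\exp\Bigl(\frac{16^iB}{h}\Bigl(\ell_i+\frac h2-P_a\Bigr)\Bigr).$$

\begin{Lem}\label{g}
We have $|g|\ge e^A$ on $\Gamma$. If $z\in\Omega$ and either $u(z)\ge t$ or $\dist(z,E)\ge\sqrt t$, then $|g(z)|\le e^{-A}$.
\end{Lem}

\begin{proof}
By definition,
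\begin{equation}\label{term}
\log|e_{i,a}|=16^iB\,(\ell_i+h/2-u-Q_a)/h.
\end{equation}
Let $z\in\Gamma^i$, choose $a\in\Lambda_i$ with $|z-a|\le2s$, and put $Y=\exp(16^iB/8)$. Since $Q_a(z)\le4Ks^2=h/4$, we have $|e_{i,a}(z)|\ge Y^2$. For any other $b\in\Lambda_i$ we have $Q_b(z)\ge(\lambda-2)^2s^2=h$, so $|e_{i,b}(z)|\le1$. If $l>i$, then $u(z)\ge\ell_l+h$, so $|e_{l,b}(z)|\le1$. If $l<i$, then
$$\log|e_{l,b}(z)|\le16^l(i-l+1/2)B\le16^iB/8.$$
Thus $|g(z)|\ge Y^2-TY\ge e^A$, because $Y\ge2Te^A$.

In the second assertion $u(z)+Q_a(z)\ge t\ge\ell_i+h$ for all $i\ge1$ and $a\in\Lambda$. Hence $|g(z)|\le Te^{-8B}\le e^{-A}$.
\end{proof}

By \eqref{term}, $\log|g|\le\log T+16^{\kappa m}\cdot2\kappa mBt/\tau$ on all of $\Omega$. Also $\#\Lambda\le Cs^{-2n}\le C(m/\tau)^n$, so that $\log T\le B\le Cm(A+\log(1/\tau))$. Altogether we have proved the following.

\begin{Prop}\label{lab}
There are constants $c_0>0$ and $C_0\ge2$, depending only on $\Omega$, with the following property. Given $\emptyset\ne E\subset\Omega$, $0<\tau\le t\le1$, an integer $m\ge1$ and $A\ge1$, there are a compact set $\Gamma\subset\{t-\tau/2\le u\le t\}$ and a function $g$ holomorphic near $\overline\Omega$ such that
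\begin{itemize}
\item[(1)] every path in $E-\Gamma$ from $\{u\ge t\}$ to $\{u\le t-\tau/2\}$ has length at least $c_0\sqrt{m\tau}$,
\item[(2)] $|g|\ge e^A$ on $\Gamma$,
\item[(3)] $|g|\le e^{-A}$ at all $z\in\Omega$ with $u(z)\ge t$ or $\dist(z,E)\ge\sqrt t$, and
\item[(4)] $\log|g|\le C_0^m\,(t/\tau)\,(A+\log(1/\tau))$ on $\Omega$.
\end{itemize}
\end{Prop}

\section{Level sets of bounded functions}

We begin with a crude form of Jensen's inequality.

\begin{Lem}\label{jensen}
Let $f$ be a nonconstant holomorphic function on $\Omega$ and let $b>0$. There is $C$ such that, for all $|\zeta|\le b$ and $0<t\le\max u$,
$$\Vol\bigl(f^{-1}(\zeta)\cap\{u\ge2t\}\bigr)\le Ct^{-3}\Bigl(1+\max_{u\ge t}\log^+|f|\Bigr).$$
\end{Lem}

\begin{proof}
Choose $\varepsilon>0$ so that $2|\nabla u|^2\ge u|\Delta u|$ on $\{u\le\varepsilon\}$. The function $\chi=(u-t)_+^3$ is $C^2$ with compact support in $\Omega$, and
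$$\Delta\chi=3(u-t)_+\bigl(2|\nabla u|^2+(u-t)\Delta u\bigr).$$
Thus $\Delta\chi$ is bounded independently of $t$, is nonnegative on $\{u\le\varepsilon\}$, and has integral zero. Put $L=\log(1+b+\max_{u\ge t}|f|)$. By the Poincar\'e--Lelong formula, $2\pi t^3$ times the volume in question is at most
$$\int_\Omega(\log|f-\zeta|-L)\,\Delta\chi\le C\int_{u\ge\varepsilon}\bigl(L+\bigl|\log|f-\zeta|\bigr|\bigr).$$
The subharmonic functions $\log|f-\zeta|$, $|\zeta|\le b$, are locally uniformly bounded above, and no sequence of them tends locally uniformly to $-\infty$. So they are bounded in $L^1_{\rm loc}$ (\cite[Theorem 4.1.9]{H}), and the lemma follows.
\end{proof}

The next proposition turns a bound on volume into a bound on length. Its proof uses exponential weights, in the spirit of \cite{K,Gr}.

\begin{Prop}\label{escape}
Let $Z$ be a closed analytic subset of $\Omega$ of pure dimension $k\ge1$, and put $V(t)=\Vol(Z\cap\{u\ge t\})$. Let $p\in Z$ and $t_j=2^{-j}u(p)$. If
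$$S=\sum_{j=0}^\infty\sqrt{t_j\log\bigl(2+t_j^{-2k-1}V(t_{j+1})\bigr)}$$
is finite, then there is a divergent path in $Z$ from $p$ of length at most $CS$, where $C$ depends only on $\Omega$.
\end{Prop}

\begin{proof}
Put $t=u(p)$. It suffices to join $p$ in $Z$ to the level $\{u=t/2\}$ by a path whose length is at most $C$ times the first term of $S$. Repeating this gives a path of finite length along which $u$ tends to $0$.

By resolution of singularities (see \cite{BM}), there are a $k$-dimensional complex manifold $M$ and a proper holomorphic surjection $\pi:M\to Z$ which is an embedding off a nowhere dense analytic subset. We pull back functions, lengths and volumes by $\pi$, and replace $p$ by a preimage. Off that subset, let $\nabla$ and $\Delta$ refer to the induced K\"ahler metric. Then $\Delta|z-a|^2=4k$ for every $a$, and $\Delta u\le-4k$ by Lemma \ref{u}. If $v$ is smooth on $\Omega$ and $\eta$ is Lipschitz with compact support on $M$, then
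\begin{equation}\label{green}
\int\eta\,\Delta v=-\int\langle\nabla\eta,\nabla v\rangle.
\end{equation}
This is Stokes' theorem on $M$ for $\eta\,d^cv\wedge(dd^c|z|^2)^{k-1}$.

Let $d(x)$ be the infimum of the lengths of paths in $M$ from $p$ to $x$. On the component of $p$ it is locally Lipschitz, with $|\nabla d|\le1$ almost everywhere. Let $D$ be the infimum of $d$ on $\{u\le t/2\}$, so that $t/(2G)\le D\le\infty$. For $R<D$ the set $\{d\le R\}$ is compact, being closed and contained in $\{u\ge t/2\}$. We have to estimate $D$.

First we recall why
\begin{equation}\label{mono}
a(r):=\Vol\{d\le r\}\ge c\,r^{2k}\qquad(0<r<D),
\end{equation}
where $c$ is the volume of the unit ball of $\CC^k$. Apply \eqref{green} to $v=|z-\pi(p)|^2$, which satisfies $|\nabla v|\le2d$, and to $\eta=\min\{1,(r+\varepsilon-d)_+/\varepsilon\}$. Letting $\varepsilon\to0$ gives $2k\,a(r)\le r\,a'(r)$ for almost all $r$. As $a$ is monotone, $a(r)/r^{2k}$ is nondecreasing. This proves \eqref{mono} when $\pi$ is an immersion at $p$. The general case follows by approximating $p$ by such points.

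Now put $r=t/(4G)$, take any $R$ with $r<R<D$, and set
$$\alpha=\frac{R-r}t,\qquad\beta=\frac{\alpha^2}4,\qquad W=e^{-\beta u-\alpha d},\qquad W_0=e^{-\beta u-\alpha R}.$$
We apply \eqref{green} to $v=u$ and $\eta=(W-W_0)_+$. On $\{d<R\}$ we have $\nabla\eta=-\beta(W-W_0)\nabla u-\alpha W\nabla d$, and hence
$$\langle\nabla\eta,\nabla u\rangle\le W\bigl(\alpha|\nabla u|-\beta|\nabla u|^2\bigr)+\beta G^2W_0\le W+\beta G^2W_0.$$
Since $4k\int\eta\le\int\langle\nabla\eta,\nabla u\rangle$, it follows that
$$(4k-1)\int_{d<R}W\le(4k+\beta G^2)\int_{d<R}W_0\le(4k+\beta G^2)e^{-\alpha R}V(t/2).$$
On $\{d\le r\}$ we have $u\le2t$. By \eqref{mono}, the left side is therefore at least $ct^{2k}e^{-2\beta t-\alpha r}$. Put $y=(R-r)^2/t$. Then $\alpha(R-r)-2\beta t=y/2$ and $\beta=y/(4t)$. As $t\le\max u$, we obtain
$$e^{y/2}\le C(1+y)\,t^{-2k-1}V(t/2),$$
and so $y\le C\log(2+t^{-2k-1}V(t/2))$. Since $R=r+\sqrt{ty}$ and $r\le C\sqrt t$, letting $R\to D$ gives the required estimate.
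\end{proof}

\noindent{\it Proof of Theorem {\rm\ref{bounded} (1)}.}
By Lemma \ref{jensen}, all level sets of $f$ satisfy $V(t)\le Ct^{-3}$ with the same $C$. For $p=z$, the sum in Proposition \ref{escape} is then at most
$$C\sum_{j\ge0}\sqrt{t_j\log(2+1/t_j)}\le C\sqrt{t_0\log(2+1/t_0)},$$
and $t_0=u(z)$ is comparable to $\delta(z)$. \hfill$\square$
\medskip

\noindent{\it Proof of Theorem {\rm\ref{bounded} (2)}.}
Here $u=1-|z|^2$. We put small labyrinths in front of a sequence of zeros, and then make the function bounded without changing its zero set.

Start with $F_0(z)=z_1$ and $t_0=1$. Suppose that $F_{j-1}$ is holomorphic near $\overline\B_n$ and vanishes at $x_1,\dots,x_{j-1}$. Its zero set in $\B_n$ is nonempty, hence noncompact since $n\ge2$. So we can choose a zero $x_j$ for which $t_j=u(x_j)/2$ is as small as we like. Let $\Gamma_j$ and $g_j$ be given by Proposition \ref{lab} for $t=\tau=t_j$, $A=\log(1/t_j)$ and
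$$E=E_j=\{z\in\B_n\mid|z-x_j|\le t_j^{1/4}\},\qquad m=m_j=\Bigl\lfloor\frac{\log(1/t_j)}{20\log C_0}\Bigr\rfloor.$$
Then $\log|g_j|\le2t_j^{-1/20}\log(1/t_j)$. We take $t_j$ so small that $m_j\ge1$ and
$$t_j\le\min\{2^{-16j},t_{j-1}/2\},\quad 1/t_j>\sup_{\B_n}|F_{j-1}|+2,\quad\log|g_j|\le t_j^{-1/16}.$$
We have $|g_j|\le t_j$ at $x_1,\dots,x_j$. The mutual distances of these points have a positive lower bound independent of the choice of $x_j$, because $t_j\le t_{j-1}/2$. So, if $t_j$ is small enough, Lagrange interpolation gives a polynomial $L_j$ which agrees with $g_j$ at $x_1,\dots,x_j$ and satisfies $|L_j|\le2^{-j}$ on $\B_n$. Put $F_j=F_{j-1}+g_j-L_j$. It vanishes at $x_1,\dots,x_j$, which completes the induction.

Since $|g_j|\le t_j$ on $\{u\ge t_j\}$, the $F_j$ converge locally uniformly to a function $F$ vanishing at every $x_j$. On $\Gamma_j$ we have $u\ge t_{j+1}$, and so
$$|F|\ge1/t_j-\sup|F_{j-1}|-\sum_{l>j}t_l-\sum_{l\ge j}2^{-l}>0.$$
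A divergent path in $F^{-1}(0)$ from $x_j$ either leaves $E_j$ or stays in $E_j-\Gamma_j$. Its length is therefore at least
$$\min\{t_j^{1/4},c_0\sqrt{m_jt_j}\}\ge c\sqrt{t_j\log(1/t_j)}.$$
As $t_j\le\delta(x_j)\le2t_j$, this is the required bound. It also shows that $F\not\equiv0$.

Finally, put $p_j=x_j/|x_j|$ and
$$H(z)=\sum_j4t_j^{1/16}(1-\langle z,p_j\rangle)^{-1/2}.$$
The series converges locally uniformly, and each term has argument in $(-\pi/4,\pi/4)$. In particular $\re H\ge0$. If $\dist(z,E_j)\ge\sqrt{t_j}$, then $|g_j(z)|\le t_j$. Otherwise $|1-\langle z,p_j\rangle|\le|z-p_j|\le2t_j^{1/4}$, and so $\re H(z)\ge2t_j^{-1/16}$. In both cases $|g_je^{-H}|\le2^{-j}$. Thus $f=Fe^{-H}$ satisfies $|f|\le3$ and has the same zeros as $F$. \hfill$\square$

\section{Higher codimensions}

For a gauge $\varphi$ and any $c>0$, $0<\theta<1$, monotonicity gives
\begin{equation}\label{sum}
I(\varphi)<\infty\iff\sum_j\sqrt{\theta^j\varphi(c\theta^j)}<\infty.
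\end{equation}
Hence $\delta$ may be replaced by $u$ in the definition of tameness. The tame functions form an algebra, which by the Cauchy estimates is closed under differentiation.

Theorem \ref{codim} will be reduced to a statement about curves. Let $M$ be a connected Riemann surface and $\pi:M\to\Omega$ a nonconstant holomorphic map. As before we pull back $u$ and lengths by $\pi$. The resulting distance induces the topology of $M$. Let $X\not\equiv0$ be a holomorphic vector field on $M$, and consider the subharmonic function $w=\log|d\pi(X)|$.

\begin{Prop}\label{field}
If $w\le\varphi(u)$ for a gauge with $I(\varphi)<\infty$, then $M$ contains a divergent path of finite length.
\end{Prop}

For $w$ bounded above this is a classical argument (cf.\ \cite[\S8]{O}): otherwise the flow of $X$ would give a bounded entire curve. In general the flow exists only for a short time, and we combine this with an estimate of harmonic measure reminiscent of Jones and Wolff \cite{JW}.

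\begin{Lem}\label{step}
Suppose that every divergent path in $M$ has infinite length. Let $p\in M$, $t>0$, and real numbers $\Phi,N$ satisfy
$$u(p)\le t,\qquad w\le\Phi\ \text{ on }\{u\ge2^{-11}t\},\qquad w(p)\ge\Phi-N,$$
and $N\ge\max\{1,\log(1/t)\}$. Then a path of length at most $C\sqrt{tN}$ joins $p$ to a point $p'$ with $u(p')\le t/64$ and $w(p')\ge\Phi-4N$. Here $C$ depends only on $\Omega$.
\end{Lem}

\begin{proof}
Put $\varepsilon=2^{-10}t$. We may assume $u(p)>t/64=16\varepsilon$. Let $M'$ be the component of $\{u>\varepsilon/2\}$ containing $p$. Since $\pi$ is bounded and nonconstant, there is a universal covering $\D\to M'$ sending $0$ to $p$. Let $f:\D\to\Omega$ be its composition with $\pi$, and let $b(\zeta)\,\partial/\partial\zeta$ be the lift of $X$. We regard $u$ and $w=\log|bf'|$ as functions on $\D$.

Put $\rho=\varepsilon e^{-\Phi}/(2G)$. Take $x\in M'$ with $u(x)\ge\varepsilon$, and $\tau\in\CC$ with $|\tau|<\rho$. The real trajectory of $\tau X$ from $x$ has speed at most $|\tau|e^\Phi$ while it is in $M'$, so it cannot reach the level $\varepsilon/2$ by time $1$. By our hypothesis, a path of finite length in $M$ has an accumulation point and hence converges. The trajectory therefore exists up to time $1$. Its endpoint is a holomorphic function of $\tau$, with values in $M'$ and with derivative $X(x)$ at $0$. We lift this function to $\D$ and apply the Schwarz--Pick lemma. For the subharmonic function $\sigma=\log(\rho|b|)$ the result is
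\begin{equation}\label{pick}
\sigma(\zeta)\le\log(1-|\zeta|^2)\quad\text{whenever }u(\zeta)\ge\varepsilon.
\end{equation}
On the other hand $|f'(0)|\le C$, since $\Omega$ is bounded. Hence
$$\sigma(0)=\log\rho+w(p)-\log|f'(0)|\ge-N-\log(1/t)-C\ge-C_1N$$
for some $C_1\ge1$ depending only on $\Omega$. Put $m=8C_1N$ and define $r\in(0,1)$ by $1-r^2=e^{-m}$. We shall find $p'$ on the circle $|\zeta|=r$ by discarding three sets, each of normalized measure at most $1/4$.

(a) The function $v=\min\{1,u/(16\varepsilon)\}$ is superharmonic. Let $H$ be the harmonic function on $\{|\zeta|<r\}$ with boundary values $v$, so that $H\le v$. The open set $U=\{|\zeta|<r,\ u>\varepsilon\}$ contains $0$. By \eqref{pick}, at a point of $\partial U$ either $u=\varepsilon$, $H\le1/16$ and $\sigma\le0$, or else $|\zeta|=r$, $H\le1$ and $\sigma\le-m$. The maximum principle gives $H+\sigma/m\le1/16$ on $U$. Thus $H(0)\le1/16+1/8<1/4$. So the part of the circle where $u\ge t/64$ has measure less than $1/4$.

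(b) The function $\Phi-w$ is nonnegative and superharmonic on $\D$, and it is at most $N$ at $0$. So the part of the circle where $w<\Phi-4N$ has measure at most $1/4$.

(c) Let $J(x)$ be the mean of $|f'|^2$ on $|\zeta|=x$. By Lemma \ref{u}, the ordinary Laplacian of $u$ on $\D$ is at most $-4|f'|^2$. Since $u>0$, Green's formula gives
$$4\int_0^1J(x)\,x\log(1/x)\,dx\le u(p)\le t.$$
Now $J$ is nondecreasing, and $x\log(1/x)\ge(1-x)/2$ on $[1/2,1]$. It follows that $\int_0^1J(x)(1-x)\,dx\le2t$. By the Cauchy--Schwarz inequality, the mean length of the images of the radii of $\{|\zeta|\le r\}$ is at most
$$\int_0^r\sqrt{J(x)}\,dx\le\Bigl(2t\log\frac1{1-r}\Bigr)^{1/2}\le\sqrt{2t(m+1)}.$$
The radii whose images are more than four times as long end in a set of measure at most $1/4$.

A radius ending outside these three sets projects to the required path.
\end{proof}

\noindent{\it Proof of Proposition {\rm\ref{field}}.}
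Suppose that there is no such path. Choose $p_0$ with $w(p_0)>-\infty$, and put $t_j=64^{-j}u(p_0)$, $\Phi_j=\varphi(2^{-11}t_j)$ and
$$N_0=\max\{1,\log(1/t_0),\Phi_0-w(p_0)\},\qquad N_j=4N_{j-1}+\Phi_j+5.$$
Then $N_j\ge\log(1/t_j)$ and $\Phi_{j-1}-4N_{j-1}\ge\Phi_j-N_j$. Lemma \ref{step} inductively gives points $p_j$ with $u(p_j)\le t_j$ and $w(p_j)\ge\Phi_j-N_j$, together with paths from $p_j$ to $p_{j+1}$ of length at most $C\sqrt{t_jN_j}$. We have
$$\sqrt{t_jN_j}\le\tfrac14\sqrt{t_{j-1}N_{j-1}}+\sqrt{t_j(\Phi_j+5)}.$$
By \eqref{sum}, the sum of the lengths is finite. The concatenated path is divergent, since $u$ tends to $0$ along it. This is a contradiction. \hfill$\square$
\medskip

We need one more elementary fact.

\begin{Lem}\label{lift}
Let $\pi$ be a locally injective holomorphic map from a connected Riemann surface $M$ to a complex manifold carrying a holomorphic vector field $V$. Suppose that $V\circ\pi$ is nonzero and tangent to $\pi$ on a nonempty open subset of $M$. Then $V\circ\pi=d\pi(X)$ for a holomorphic vector field $X\not\equiv0$ on $M$.
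\end{Lem}

\begin{proof}
By the identity theorem, the equation holds with a meromorphic $X$. Let $x\in M$. If $V(\pi(x))=0$, then in local coordinates $V\circ\pi=O(|\pi-\pi(x)|)$ vanishes at $x$ to higher order than $d\pi$. If $V(\pi(x))\ne0$, then $\pi$ maps a neighborhood of $x$ injectively into a plaque of a flow box of $V$, so $d\pi_x\ne0$. In neither case is $x$ a pole of $X$.
\end{proof}

\noindent{\it Proof of Theorem {\rm\ref{codim}}.}
(1) Let $Y$ be an irreducible component of $Z$ of dimension $k\ge1$, and let $p\in Y$ be a smooth point of $Z$. Add to the given family $k-1$ affine functions vanishing at $p$ whose differentials are independent on $T_pY$. In an open neighborhood of $p$, the new zero set $Z'$ is a connected smooth curve $\Sigma$. Let $Y'$ be the irreducible component of $Z'$ containing $\Sigma$. It is a curve contained in $Y$.

Let $\mathcal I$ be the set of all tame functions vanishing on $Y'$. Let $r\le n-1$ be the largest number for which some $f_1,\dots,f_r\in\mathcal I$ have independent differentials at some point $p'\in\Sigma$. After renumbering the coordinates, $\det(\partial f_i/\partial z_j)_{i,j\le r}\ne0$ at $p'$. Define vector fields with tame coefficients by
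$$V_lg=\det\frac{\partial(f_1,\dots,f_r,g)}{\partial(z_1,\dots,z_r,z_l)}\qquad(r<l\le n).$$
Near $p'$ they form a tangent frame of the manifold $S=\{f_1=\dots=f_r=0\}$.

We claim that $r=n-1$. Let $g\in\mathcal I$. By the maximality of $r$, each $V_lg$ vanishes on $\Sigma$, hence on $Y'$. So $V_lg\in\mathcal I$. By induction, all derivatives of $g|_S$ vanish at $p'$, and therefore $g=0$ on the connected manifold $S\cap O$, where $O$ is a small neighborhood of $p'$ independent of $g$. The equations of $Z'$ belong to $\mathcal I$. Thus $S\cap O\subset Z'$, which gives $n-r=1$.

Now $V_n$ is nonzero and tangent to $Y'$ near $p'$. The normalization $\pi:M\to Y'$ is proper and locally injective. By Lemma \ref{lift} and Proposition \ref{field}, $M$ contains a divergent path of finite length. Its image is divergent in $Y$.

(2) Let $\omega$ be the $q$-form, $L$ a leaf and $p\in L$. Take an affine subspace $\Pi$ of dimension $q+1$ which meets $L$ transversely at $p$, and a constant holomorphic volume form $\mu$ on $\Pi$. Define a vector field $V$ on $\Pi\cap\Omega$ by $\iota_V\mu=\omega|_\Pi$. Its coefficients are restrictions of tame functions. Near $p$ it is nonzero and spans $T\F\cap T\Pi$.

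The set $L\cap\Pi$ is a closed analytic subset of the manifold $L$, and is a smooth curve near $p$. Let $M$ be the normalization of its irreducible component through $p$. Again Lemma \ref{lift} and Proposition \ref{field} give a divergent path of finite length in $M$. Since $M\to L$ is proper, $L$ is not complete. \hfill$\square$

\section{Unbounded functions}

In this section we put infinitely many labyrinths of \S2 one after another, and compare the result with \S3.
\medskip

\noindent{\it Proof of Theorem {\rm\ref{growth}}.}
Clearly (3) implies (2).

\smallskip
\noindent{\bf (2) or (4) implies (1).}
Let $Z$ be the complete component in (2), or the submanifold in (4). Using Lemma \ref{jensen} in the first case, we have
$$\log(2+V(t))\le C\bigl(\varphi(ct)+\log(1/t)\bigr)$$
for small $t$. If $I(\varphi)<\infty$, then by \eqref{sum} the sum in Proposition \ref{escape} is finite, and $Z$ is not complete.

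\smallskip
\noindent{\bf (1) implies (3).}
Note that $\varphi(t)\to\infty$ as $t\to0$. Put $D=8C_0$, $\varphi_0=0$, and for $j\ge1$
$$\varphi_j=\varphi(2^{-j}G),\qquad m_j=\Bigl\lfloor\frac{\varphi_j-\varphi_{j-1}}{2\log D}\Bigr\rfloor.$$
Since $\sqrt{\varphi_j}\le\sum_{l\le j}\sqrt{\varphi_l-\varphi_{l-1}}$, we get from \eqref{sum}
$$\infty=\sum_j\sqrt{2^{-j}\varphi_j}\le4\sum_l\sqrt{2^{-l}(\varphi_l-\varphi_{l-1})}.$$
Hence $\sum\sqrt{2^{-j}m_j}=\infty$. The indices with $m_j\le j$ contribute a finite amount. Let $j_1<j_2<\cdots$ be the others, and write $t_\nu=2^{-j_\nu}$ and $n_\nu=m_{j_\nu}$. Then
$$\sum_\nu\sqrt{n_\nu t_\nu}=\infty,\qquad\log(2/t_\nu)\le n_\nu.$$
Put $A_\nu=4D^{n_1+\dots+n_{\nu-1}}$, so that $A_\nu\ge4\nu$. Let $\Gamma_\nu$ and $g_\nu$ be given by Proposition \ref{lab} for $E=\Omega$, $t=t_\nu$, $\tau=t_\nu/2$, $m=n_\nu$ and $A=A_\nu$. On $\Omega$ we have
$$\log|g_\nu|\le2C_0^{n_\nu}(A_\nu+n_\nu)\le2(2C_0)^{n_\nu}A_\nu\le A_{\nu+1}/2,$$
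while $|g_\nu|\le e^{-A_\nu}$ on $\{u\ge t_\nu\}$. So $f=\sum g_\nu$ is holomorphic on $\Omega$. Since $\Gamma_\nu\subset\{u\ge t_{\nu+1}\}$, we have
$$|f|\ge e^{A_\nu}-(\nu-1)e^{A_\nu/2}-1\ge\nu\quad\text{on }\Gamma_\nu.$$
Thus each level set of $f$ misses all but finitely many $\Gamma_\nu$. A divergent path in it crosses all but finitely many of the disjoint shells $\{3t_\nu/4\le u\le t_\nu\}$, and by Proposition \ref{lab} (1) its length is infinite. All level sets are therefore complete. In particular $f$ is not constant.

It remains to check the growth. If $t_{\nu+1}\le u(z)<t_\nu$, then $|f(z)|\le\nu e^{A_{\nu+1}/2}+1\le e^{A_{\nu+1}}$ and $\delta(z)\le Gt_\nu$. Hence
$$\log|f(z)|\le A_{\nu+1}\le4e^{\varphi_{j_\nu}/2}\le4e^{\varphi(\delta(z))/2},$$
which is at most $e^{\varphi(\delta(z))}$ near $\partial\Omega$.

\smallskip
\noindent{\bf (1) implies (4).}
First let $k=n-1$. Construct $f$ as above for the gauge $\max\{1,\varphi(2G^2t)/2\}$, whose integral also diverges. By Sard's theorem, $f$ has a nonempty smooth level set $Z$, and $Z$ is complete. We have $\{\delta\ge t\}\subset\{u\ge t/G\}$, and $\delta\ge t/(2G^2)$ on $\{u\ge t/(2G)\}$. So for small $t$ Lemma \ref{jensen} gives
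$$\Vol(Z\cap\{\delta\ge t\})\le Ct^{-3}e^{\varphi(t)/2}\le t^{-3}e^{\varphi(t)}.$$

If $k<n-1$, choose an affine subspace of dimension $k+1$ which meets $\Omega$ and is transverse to $\partial\Omega$. A component $\Omega'$ of its intersection with $\Omega$ is closed in $\Omega$, and is a smooth bounded strongly pseudoconvex domain in $\CC^{k+1}$. Since $\dist(\cdot,\partial\Omega')\ge\delta$ on $\Omega'$, the first case applied to $\Omega'$ gives the required submanifold. \hfill$\square$
\medskip

The functions constructed above may have critical points. Also, Theorem \ref{codim} covers only simply exponential growth. This leaves two questions.

\begin{xque}
Can the function in Theorem \ref{growth} (3) be chosen without critical points whenever $I(\varphi)=\infty$?
\end{xque}

\begin{xque}
Does Theorem \ref{codim} remain true for functions and forms bounded by $\exp\exp\varphi(\delta)$ with $I(\varphi)<\infty$?
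\end{xque}

\begin{thebibliography}{AGL}

\bibitem[A1]{A1} A. Alarc\'on, {\it Complete complex hypersurfaces in the ball come in foliations}, J. Differential Geom. 121 (2022); arXiv:1802.02004.

\bibitem[A2]{A2} A. Alarc\'on, {\it The Yang problem for complete bounded complex submanifolds: a survey}, arXiv:2212.08521.

\bibitem[AF]{AF} A. Alarc\'on and F. Forstneri\v c, {\it A foliation of the ball by holomorphic complete discs}, Math. Z. 296 (2020), 169--174.

\bibitem[AGL]{AGL} A. Alarc\'on, J. Globevnik and F. J. L\'opez, {\it A construction of complete complex hypersurfaces in the ball with control on the topology}, J. Reine Angew. Math. 751 (2019), 289--308.

\bibitem[BM]{BM} E. Bierstone and P. D. Milman, {\it Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. 128 (1997), 207--302.

\bibitem[CK]{CK} S. Charpentier and \L. Kosi\'nski, {\it Construction of labyrinths in pseudoconvex domains}, Math. Z. 296 (2020); arXiv:1907.02803.

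\bibitem[CS]{CS} M. Cornalba and B. Shiffman, {\it A counterexample to the ``transcendental Bezout problem''}, Ann. of Math. 96 (1972), 402--406.

\bibitem[F]{F} J. E. Forn\ae ss, {\it Embedding strictly pseudoconvex domains in convex domains}, Amer. J. Math. 98 (1976), 529--569.

\bibitem[G1]{G1} J. Globevnik, {\it A complete complex hypersurface in the ball of $\CC^N$}, Ann. of Math. 182 (2015), 1067--1091.

\bibitem[G2]{G2} J. Globevnik, {\it Holomorphic functions unbounded on curves of finite length}, Math. Ann. 364 (2016), 1343--1359.

\bibitem[Gr]{Gr} A. Grigor'yan, {\it Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math. Soc. 36 (1999), 135--249.

\bibitem[HS]{HS} M. Hakim and N. Sibony, {\it Fonctions holomorphes born\'ees sur la boule unit\'e de $\CC^n$}, Invent. Math. 67 (1982), 213--222.

\bibitem[H]{H} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

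\bibitem[IM]{IM} T. Inaba and K. Masuda, {\it Foliations on the open $3$-ball by complete surfaces}, arXiv:1911.03837.

\bibitem[J1]{J1} P. W. Jones, {\it A complete bounded complex submanifold of $\CC^3$}, Proc. Amer. Math. Soc. 76 (1979), 305--306.

\bibitem[J2]{J2} P. W. Jones, {\it Bounded holomorphic functions with all level sets of infinite length}, Michigan Math. J. 27 (1980), 75--79.

\bibitem[JW]{JW} P. W. Jones and T. H. Wolff, {\it Hausdorff dimension of harmonic measures in the plane}, Acta Math. 161 (1988), 131--144.

\bibitem[K]{K} L. Karp, {\it Differential inequalities on complete Riemannian manifolds and applications}, Math. Ann. 272 (1985), 449--459.

\bibitem[L]{L} E. L\o w, {\it A construction of inner functions on the unit ball in $\CC^p$}, Invent. Math. 67 (1982), 223--229.

\bibitem[O]{O} R. Osserman, {\it A Survey of Minimal Surfaces}, 2nd ed., Dover, 1986.

\bibitem[Y]{Y} P. Yang, {\it Curvature of complex submanifolds of $\CC^n$}, Proc. Sympos. Pure Math. 30, Part 2, Amer. Math. Soc., 1977, 135--137.

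\end{thebibliography}

\end{document}
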